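\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\newtheorem{corint}[thmint]{Corollary}
\newtheorem{propint}[thmint]{Proposition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\G}{\mathsf G}\newcommand{\fH}{\mathsf H}\newcommand{\K}{\mathsf K}
\newcommand{\Z}{\mathsf Z}\newcommand{\fS}{\mathsf S}\newcommand{\SU}{\mathsf{SU}}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}\newcommand{\fp}{\mathfrak p}\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}\newcommand{\R}{\mathbb R}\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}\DeclareMathOperator{\Rm}{Rm}\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\dist}{dist}
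\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Ad}{Ad}

\title[Non-collapsing in cohomogeneity one]{Cohomogeneity one metrics with pinched Ricci curvature do not collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We fix a cohomogeneity one action on a closed manifold and prove that the invariant metrics with positively pinched Ricci curvature have volume bounded away from zero. No bound on the sectional curvature is assumed. As a consequence, the moduli space of invariant Einstein metrics is compact up to singularities along the two singular orbits, modelled on Ricci-flat cones over homogeneous Einstein manifolds.
\end{abstract}

\maketitle

\section{Introduction}

On a compact homogeneous space $\G/\fH$, the invariant Einstein metrics with Einstein constant $1$ form a compact set. This follows from the Palais-Smale condition of B\"ohm, Wang and Ziller \cite{BWZ}, on which the variational theory of such metrics rests. The way compactness can fail for more general invariant metrics is also understood. By \cite{BLS}, the Ricci tensor of a homogeneous space controls the whole curvature tensor, and Pediconi \cite{Ped} proved that a sequence of unit volume invariant metrics can diverge with bounded curvature only if $\G/\fH$ is a homogeneous torus bundle. See \cite{KWZ} for a recent compactness result on families of such bundles.

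The next case is that of a closed manifold $M^m$ on which a compact Lie group $\G$ acts with \emph{cohomogeneity one}, that is, with orbits of codimension one. Many inhomogeneous Einstein metrics have been found in this class (see e.g.\ \cite{Pa,Bo1,NW,CR}). Here the Ricci tensor no longer controls the curvature, and compactness is false. Indeed, B\"ohm \cite{Bo1} constructed sequences of invariant Einstein metrics on $S^5,\dots,S^9$ which converge to singular spaces. His sequences do not collapse. To our knowledge, it was not known whether other sequences could degenerate in a worse way, with volume tending to zero.

Our main result excludes this for every action and in every dimension. It also holds beyond the Einstein condition.

\begin{thmint}\label{A}
Let a compact Lie group $\G$ act with cohomogeneity one on a closed, connected manifold $M^m$, and let $0<\lambda\le\Lambda$. There exists $c>0$ such that every $\G$-invariant metric $g$ with
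$$\lambda g\le \Ric(g)\le\Lambda g$$
satisfies $\vol(M,g)\ge c$.
\end{thmint}

There is no restriction on the isotropy representation or on the singular orbits, and the metrics need not be diagonal. The proof gives more: away from the singular orbits, the metrics induced on the principal orbits stay in a compact set of invariant metrics (Theorem \ref{main}). Applied to $\G/\fH\times S^2$, this statement recovers the homogeneous compactness theorem.

The hypothesis $\lambda>0$ is needed, as the Berger spheres with their $T^2$-action show. The constant $c$ must depend on the action. In fact, the Wang-Ziller metrics on $S^2\times S^3$ \cite{WZ} have Einstein constant $1$ and volume tending to zero, and each of them is invariant under some cohomogeneity one action of $\SU(2)\times T^2$.

The closest general results are those of Petrunin, Rong and Tuschmann \cite{PRT,PT}. They require no symmetry, but they assume a bound on the sectional curvature, together with finiteness of $\pi_2$ or continuity of the collapse. In dimension four, cohomogeneity one Einstein metrics were recently classified \cite{Br}, and compactness theorems were proved for certain invariant solitons on $S^4$ \cite{Bu} and for toric Einstein metrics \cite{LS}.

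If $\pi_1(M)$ is finite, Bochner's theorem forces invariant Einstein metrics to have positive Einstein constant. So Theorem \ref{A} and Bishop's inequality give

\begin{corint}\label{B}
If $\pi_1(M)$ is finite, the Einstein constants of the unit volume $\G$-invariant Einstein metrics on $M$ lie in a compact subset of $(0,+\infty)$.
\end{corint}

Our second main result says that conical degeneration, as found by B\"ohm, is the only source of non-compactness.

\begin{thmint}\label{C}
Let $M^m$ be a closed, simply connected cohomogeneity one $\G$-manifold, with $\G$ compact and connected and with principal orbit $\G/\fH$. Any sequence of invariant metrics with $\Ric(g^{(n)})=g^{(n)}$ subconverges, in the Gromov-Hausdorff sense and without collapse, to a $\G$-space $X$ with the following properties.
\begin{itemize}
\item[a)] $X/\G$ is an interval $[0,T]$. The part of $X$ over $(0,T)$ is a smooth Einstein manifold $(0,T)\times\G/\fH$, and on it the convergence is smooth.
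\item[b)] Any tangent cone at a point of the two remaining orbits is either $\R^m$ or a product $\R^d\times C(\Sigma)$, where $C(\Sigma)$ is a singular Ricci-flat cone over a compact homogeneous Einstein manifold $\Sigma$.
\item[c)] If the second alternative does not occur, then $X$ is smooth and the convergence is smooth everywhere.
\end{itemize}
In particular, if the volumes of the $g^{(n)}$ are pairwise distinct, then $X$ has a conical singularity as in b).
\end{thmint}

On the way to Theorem \ref{A}, we extend \cite[Thm A]{Ped} to cohomogeneity one, with the sectional curvature replaced by the Ricci curvature.

\begin{propint}\label{D}
Let $M$, $\G$ and $\fH$ be as in Theorem \ref{C}. If $M$ carries invariant metrics with uniformly bounded Ricci curvature and diameter whose volumes tend to zero, then there is a closed subgroup $\fH\subsetneq\K\subset\G$ such that $\K/\fH$ is a torus.
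\end{propint}

Let us outline the proof. A collapsing torus gives an invariant $1$-form $\theta$ with $|d\theta|\ll|\theta|$ away from the singular orbits. Since the Ricci curvature is positive, $\log|\theta|$ is strictly subharmonic there, so it must have nonzero flux at a singular orbit. The difficulty is to exclude such a flux, because the curvature can blow up at that orbit. We attach to it a limit isotropy group. If this group is not toral, the volume of the nearby orbits decays quadratically and the flux vanishes. If it is toral, the upper Ricci bound prevents the circle which closes up at the singular orbit from collapsing, and $\theta$ can be extended across that orbit.

In Section \ref{s2} we fix the notation and compute the flux. Section \ref{s3} contains the estimates which require only bounded Ricci curvature. Theorem \ref{A} and Proposition \ref{D} are proved in Section \ref{s4}, and Theorem \ref{C} in Section \ref{s5}. Appendix \ref{app} contains an estimate for Killing fields of semisimple groups.

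\section{Preliminaries and notation}\label{s2}

\subsection{Cohomogeneity one metrics}

Under the hypotheses of Theorem \ref{A}, the group $\pi_1(M)$ is finite. We may therefore pass to the identity component of $\G$ and lift the action of a finite cover of it to the universal cover of $M$. So, from now on, $\G$ is connected and $M$ is simply connected. Then $M/\G$ is an interval and both non-principal orbits have codimension at least two \cite[Sec 1]{GWZ}.

Let $\fH$ be a principal isotropy group, $\Z$ the identity component of the center of $\G$, and $\fs:=[\fg,\fg]$. We fix an $\Ad(\G)$-invariant inner product $Q$ on $\fg$ and set $\fm:=\fh^\perp$. Elements of $\fg$ are identified with their action fields, and the superscript $\circ$ denotes identity components.

Given an invariant metric $g$, we choose a unit speed minimal geodesic $\gamma:[0,T]\to M$ between the singular orbits, with isotropy $\fH$ on $(0,T)$. Then $g=dt^2+g_t$, where $g_t$ is an invariant metric on $\G/\fH$, viewed as an inner product on $\fm$. We write $|\cdot|_t$ for norms at $\gamma(t)$, and $\Ric_t$, $\scal_t$ for the intrinsic curvatures of $g_t$. We also set
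$$N:=\partial_t\,,\qquad v:=\sqrt{{\det}_Q\, g_t}\,,\qquad g_t'=2g_t(L\,\cdot\,,\cdot)\,.$$
So $v'/v=\Tr L$, and $\vol(M,g)$ is a fixed multiple of $\int_0^Tv$. The Riccati and Gauss equations give (see \cite{EW})
\begin{equation}\label{ode}
(\Tr L)'=-|L|^2-\Ric(N,N)\,,\qquad (vL)'=v\,(\Ric_t-\Ric^\top)\,,
\end{equation}
where $\Ric^\top$ is the tangential part of $\Ric(g)$.

Throughout Sections \ref{s2}--\ref{s4} we assume that
\begin{equation}\label{star}\tag{$*$}
-g\le\Ric(g)\le g\,,\qquad \diam(M,g)\le D\,.
\end{equation}
The letters $c,C$ denote positive constants depending only on the action and on $D$. When a sequence $(g^{(n)})$ has been chosen, they may depend on the sequence, but not on $n$. We put
$$\varrho(t):=\min\{t,T-t\}\,,\qquad J_t:=[\,t-\varrho(t)/2,\;t+\varrho(t)/2\,]\,.$$

\begin{lemma}\label{comp}
The following hold.
\begin{itemize}
\item[a)] $-C/(T-t)\le\Tr L\le C/t$ and $\int_{J_t}|L|^2\le C/\varrho(t)$. In particular, $cg_t\le g_s\le Cg_t$ for $s\in J_t$.
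\item[b)] $v(s)\le Cv(t)$ for $s\le t\le T/2$, and symmetrically on $[T/2,T]$.
\item[c)] If a connected subset of $\G\gamma(t)$ has diameter at most $A\varrho(t)$ in $M$, then it has diameter at most $C(A)\varrho(t)$ in $(\G/\fH,g_t)$.
\end{itemize}
\end{lemma}

\begin{proof}
The bounds on $\Tr L$ are the Riccati comparison for \eqref{ode}. They imply b) and, by integrating \eqref{ode}, the rest of a).

For c), the Bishop-Gromov inequality lets us cover the set by at most $C(A)$ balls of radius $\varrho(t)/8$ centered on it. By connectedness, any two of its points are then joined by a curve of length at most $C(A)\varrho(t)$ lying over $J_t$. Project this curve to $\G\gamma(t)$ along normal geodesics and use a).
\end{proof}

\subsection{The flux of a family of $1$-forms}

Let $\theta_1(t),\dots,\theta_r(t)\in\fm^*$ be linearly independent and locally Lipschitz in $t$. Let $\xi_i$ be their $g_t$-duals, and let $\tau$ be the trace of $g_t(L\,\cdot\,,\cdot)$ on the span of the $\xi_i$. We call $v\tau$ the \emph{flux} of the family. It is unchanged by constant linear substitutions of the $\theta_i$, so at any given time we may assume that they are orthonormal.

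\begin{lemma}\label{flux}
At a time when the $\theta_i$ are differentiable and orthonormal,
\begin{gather}
(v\tau)'=v\sum_i\Big((\Ric_t-\Ric)(\xi_i,\xi_i)-2|\eta_i|^2+2\theta_i'(\eta_i)\Big)\,,\label{f1}\\
\big(\log|\theta_1\wedge\dots\wedge\theta_r|_t\big)'=-\tau+\sum_i\theta_i'(\xi_i)\,,\label{f2}
\end{gather}
where $\eta_i$ is the component of $L\xi_i$ orthogonal to $\xi_1,\dots,\xi_r$.
\end{lemma}

\begin{proof}
Set $P_{ij}:=\theta_i(\xi_j)$ and $p_{ij}:=\theta_i(L\xi_j)$, so that $\tau=\Tr(P^{-1}p)$. Since $\xi_j'=-2L\xi_j+(\theta_j')^\sharp$, we have
$$P'_{ij}=-2p_{ij}+\theta_i'(\xi_j)+\theta_j'(\xi_i)\,.$$
This gives \eqref{f2}. Moreover, by \eqref{ode},
$$\Tr(vp)'=v\sum_i\Big((\Ric_t-\Ric)(\xi_i,\xi_i)-2|L\xi_i|^2+2\theta_i'(L\xi_i)\Big)\,.$$
Subtracting $v\Tr(P'p)$ gives \eqref{f1}.
\end{proof}

We use two special cases. First, let $F\subset\fm$ be a fixed subspace and apply \eqref{f1} to a constant basis of its annihilator. Subtracting the result from the trace of the second equation in \eqref{ode}, we get
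\begin{equation}\label{fF}
(v\Tr_FL)'\ge v\Tr_F(\Ric_t-\Ric)\,.
\end{equation}
Here $\Tr_FL$ is the logarithmic derivative of the $g_t$-volume of a fixed basis of $F$.

Second, an $\Ad(\fH^\circ)$-invariant covector $\theta$ is an invariant $1$-form on the compact space $\G/\fH^\circ$, and hence it is coclosed. For its dual $\xi$, Bochner's formula reads
\begin{equation}\label{boch}
\Ric_t(\xi,\xi)=|d\theta|_t^2-|\nabla\theta|_t^2\,,
\end{equation}
where $d$ and $\nabla$ refer to the orbit. So, for an orthonormal family of such covectors, \eqref{f1} gives
\begin{equation}\label{fth}
(v\tau)'\le v\sum_i\Big(|d\theta_i|_t^2+\tfrac12|\theta_i'|_t^2-\Ric(\xi_i,\xi_i)\Big)\,.
\end{equation}

\subsection{Semisimple actions with bounded curvature}

On a collapsed manifold, a long Killing field can have orbits of small diameter. The next result, proved in Appendix \ref{app}, shows that this cannot happen for semisimple groups.

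\begin{prop}\label{kill}
Let $\fS$ be a compact, connected, semisimple Lie group with a bi-invariant metric $Q$. Let $\fS$ act isometrically on a complete manifold $X^k$ with $|\sec|\le1$, and let $x\in X$.
\begin{itemize}
\item[a)] If $\diam(\fS x)\le A$, then $|Y(x)|\le C(\fS,k,A)\,|Y|_Q$ for every $Y\in\operatorname{Lie}(\fS)$.
\item[b)] There is $\e(\fS,k)>0$ such that $\fS$ has a fixed point whenever $\diam(\fS x)\le\e(\fS,k)$.
\end{itemize}
\end{prop}

\section{Estimates under a bound on the Ricci curvature}\label{s3}

\subsection{The length of the orbit space}

The first estimate uses a weighted volume of the orbits. It develops the observation that the Ricci curvature of $\G/\fH$ is nonnegative in the direction of the largest eigenvalue \cite[Sec 2]{Bo2}. Weighted volumes of a similar kind appear in \cite{BL} for noncompact groups.

\begin{prop}\label{length}
It holds that $T\ge c$.
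\end{prop}

\begin{proof}
Let $x_1\ge\dots\ge x_{m-1}$ be the eigenvalues of $g_t$ with respect to $Q$. Let $(e_i)$ be a $Q$-orthonormal eigenbasis and set $a_{ijk}:=Q([e_i,e_j],e_k)$. By \cite[7.38]{Bes},
$$r_i:=\frac{\Ric_t(e_i,e_i)}{x_i}=\frac1{x_i}\sum_j\big|[e_i,e_j]_\fh\big|_Q^2+\frac14\sum_{j,k}a_{ijk}^2\,\frac{x_i^2-(x_j-x_k)^2}{x_ix_jx_k}\,.$$
For a triple $i<j<k$, set $P_i:=x_i^2-(x_j-x_k)^2$ and define $P_j,P_k$ cyclically. Then
$$P_i\ge0\,,\quad P_i+P_j=2x_k(x_i+x_j-x_k)\ge0\,,\quad P_i+P_k=2x_j(x_i-x_j+x_k)\ge0\,.$$
Choose weights $W_1\ge\dots\ge W_{m-1}>0$ such that $W_i\ge W_j+W_k$ whenever $i<j<k$. Then $W_iP_i+W_jP_j+W_kP_k\ge0$ for every triple, and therefore $\sum_iW_ir_i\ge0$.

Put $W_m:=0$. The function $u:=\frac12\sum_iW_i\log x_i$ is the maximum of the smooth functions
$$u_b(t):=\sum_k(W_k-W_{k+1})\log|b_1\wedge\dots\wedge b_k|_t$$
over all $Q$-orthonormal bases $b$ of $\fm$. At each time the maximum is attained by the eigenbasis, and at that time \eqref{fF} gives
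$$(vu_b')'\ge v\sum_iW_i(r_i-1)\ge-Cv\,.$$
Being such a maximum, $u$ is locally semiconvex. It follows that $(vu')'\ge-Cv$ in the sense of distributions.

As $t\to0$, we have $v\to0$, and $L$ is bounded from below by a constant depending on $g$. So $\liminf_{t\to0}vu'\ge0$, and likewise $\limsup_{t\to T}vu'\le0$. Hence $|vu'|\le C\int_0^Tv$ almost everywhere.

Both $W_i=3^{m-i}$ and $W_i=3^{m-i}+1$ are admissible weights, and the corresponding functions $u$ differ by $\log v$. Thus $|v'|\le C\int_0^Tv$. This yields $\max v\le CT^2\max v$.
\end{proof}

\subsection{Curvature of the orbits and length of the Killing fields}

We recall the Gap Theorem \cite[Thm 4]{BLS}: on any homogeneous space, $|\Rm|\le C|\Ric|$ with $C$ depending only on the dimension.

\begin{lemma}\label{curv}
For every $t\in(0,T)$ there is $s\in J_t$ such that $|\Rm(g_s)|\le C/\varrho(t)^2$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence of metrics and times for which $\kappa:=\min_{J_t}|\Rm(g_s)|$ satisfies $\kappa\varrho(t)^2\to\infty$. Rescale so that $\kappa=1$, and translate time so that the minimum is attained at $s=0$. Now $\Ric\to0$, and $J_t$ contains $[0,1]$ or $[-1,0]$. By Lemma \ref{comp}, $\Tr L\to0$ uniformly on $[-1,1]$. So \eqref{ode} gives $\int_{-1}^1|L|^2\to0$, and the metrics $g_s$ with $|s|\le1$ are $(1+o(1))$-bi-Lipschitz to $g_0$.

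Pull $g$ back to $(-1,1)\times B$ by the exponential map of $g_0$, where $B$ is the unit ball in a tangent space of $\G/\fH$. On a small fixed neighborhood of the center, the resulting metrics are $C^0$-close to the Euclidean one. By Anderson's theorem \cite[Sec 3]{An}, the harmonic radius at the center is bounded from below. As in \cite{BLS}, since $\Ric\to0$, the elliptic equation for the metric in harmonic coordinates gives strong $W^{2,p}$-subconvergence to a smooth metric on a fixed ball. In particular, $\Rm$ converges in $L^2$.

Since $|\nabla N|=|L|\to0$ in $L^2$, the fields $N$ subconverge in $L^2$ to a parallel field. Therefore $\Rm(\cdot,\cdot)N\to0$ in $L^1$, and the Gauss equation shows that $\Ric_s\to0$ in $L^1$ on the ball. As $|\Ric_s|$ depends only on $s$, there are times $s\in J_t$ with $|\Ric_s|\to0$. By the Gap Theorem $|\Rm(g_s)|\to0$, which contradicts $\kappa=1$.
\end{proof}

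Let $(Y_a)$ be a $Q$-orthonormal basis of $\fs$. The functions
$$f:=\sum_a|Y_a|^2\,,\qquad \Psi:=1+\sum_a|\nabla Y_a|^2$$
on $M$ are invariant, so they depend only on $t$.

\begin{lemma}\label{upper}
It holds that $f\le C$ and $2v\Psi\le(vf')'+Cv$.
\end{lemma}

\begin{proof}
By Proposition \ref{length} and Lemmas \ref{comp} and \ref{curv}, the metric $g_{T/2}$ is uniformly equivalent to an invariant metric with bounded curvature and diameter. So $f(T/2)\le C$ by Proposition \ref{kill}. By Lemma \ref{comp}, it follows that $f\le C(\e)$ on $[\e,T-\e]$.

Bochner's formula for Killing fields gives
$$(vf')'\ge2v(\Psi-1)-2vf\,.$$
With Lemma \ref{comp} b), this implies $f'\ge-Ct\max f$ on $(0,T/2]$. The symmetric estimate holds at the other end. Hence $\max f\le C(\e)+C\e^2\max f$, and both claims follow by fixing $\e$ small.
\end{proof}

\subsection{Limit isotropy groups}

Consider a sequence $(g^{(n)})$ satisfying \eqref{star}. Let $X_n$ be either $(M,g^{(n)})$ or one of its principal orbits with the intrinsic metric, and let $x_n\in X_n$ be fixed by $\fH$. The functions
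$$\delta_n(a):=\dist(\Z x_n,ax_n)\,,\qquad a\in\G\,,$$
are symmetric, subadditive and $\Z$-invariant. By Lemma \ref{upper}, they are uniformly Lipschitz. After passing to a subsequence, they converge uniformly to a function $\delta$. We call the closed subgroup $\K:=\delta^{-1}(0)$ the \emph{limit isotropy group of $(x_n)$}. It contains $\Z\fH$.

\begin{lemma}\label{proj}
The following hold.
\begin{itemize}
\item[a)] The diameter of $[\K^\circ,\K^\circ]\,x_n$ tends to zero.
\item[b)] There is $\rho>0$ such that, for $n$ large, there is a $\G$-equivariant, locally $C$-Lipschitz map $\pi_n$ from the $\rho$-neighborhood of $\G x_n$ to $(\G/\K,Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\Z$ is central, $\dist(abx_n,bax_n)\le2\delta_n(a)+2\delta_n(b)$. Every element of a compact, connected, semisimple group is a commutator, so a) follows.

For b), choose an orthogonal representation of $\G$ containing a vector $e$ with isotropy $\K$. Choose $\rho$ so small that $\{ae:\delta(a)\le4\rho\}$ lies in a closed ball around $e$ which is contained in a tubular neighborhood of $\G e$. For $y$ within distance $\rho$ of $\G x_n$, set
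$$\psi_y(a):=\max\{0,\,2\rho-\dist(y,a\Z x_n)\}\,,\qquad \Phi(y):=\frac{\int_\G\psi_y(a)\,ae\,da}{\int_\G\psi_y(a)\,da}\,.$$
The function $\psi_y(a)$ is uniformly Lipschitz in both variables, and $\max_a\psi_y(a)\ge\rho$. So the denominator is at least $c$, and $\Phi$ is equivariant and $C$-Lipschitz.

If $\dist(y,bx_n)<\rho$ and $\psi_y(a)>0$, then $\delta_n(b^{-1}a)\le3\rho$. Hence, for $n$ large, $\Phi(y)$ lies in the $b$-translate of the chosen ball. We define $\pi_n$ by composing $\Phi$ with the nearest point projection onto $\G e$.
\end{proof}

If $\gamma(t)$ lies in the domain of $\pi_n$, the isotropy group of $\pi_n(\gamma(t))$ is a conjugate of $\K$ containing $\Z\fH$. Let $\fk$ be its Lie algebra, and set
$$\fp:=\fk^\perp\subset\fs\,,\qquad \ft:=\fk\cap\fm\,.$$
The Lipschitz bound and Lemma \ref{upper} give
\begin{equation}\label{lip}
|Y_\fp|_Q\le C|Y|_t\quad(Y\in\fg)\,,\qquad |Y|_t\le C|Y|_Q\quad(Y\in\fs)\,.
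\end{equation}
For $U\in\fm$ we write $\theta_U:=Q(U,\cdot)$. By \eqref{lip},
\begin{equation}\label{lip2}
|\theta_Y|_t\le C|Y|_Q\qquad\text{for }Y\in\fp\,.
\end{equation}

Following \cite{Ped}, we call a subalgebra $\fk\supset\fh$ \emph{toral} if $[\fk,\fk]\subset\fh$, but we allow $\fk=\fh$ and $\fk=\fg$. This condition is equivalent to $\dim[\fk,\fk]=\dim[\fh,\fh]$. So it passes to all conjugates of $\fk$ which contain $\fh$.

\begin{lemma}\label{toral}
Let $0<t<T$, and assume that $\fk$ is toral and satisfies \eqref{lip}. Then $\theta_U$ is $\Ad(\fH^\circ)$-invariant for every $U\in\ft$, and
\begin{equation}\label{dth}
|d\theta_U|_t\le C|U_\fs|_Q\,,\qquad |U_\fs|_Q\le C|\theta_U|_t\,.
\end{equation}
Moreover, $\scal_t\ge-C\Psi(t)$.
\end{lemma}

\begin{proof}
Since $\ft$ is orthogonal to $[\fk,\fk]$, it is central in $\fk$. This gives the invariance. It also shows that $d\theta_U=-Q(U_\fs,[\cdot,\cdot])$ vanishes as soon as one argument lies in $\fk$. So \eqref{lip2} gives the first inequality in \eqref{dth}. The second follows from $|U_\fs|_Q^2=\theta_U(U_\fs)$ and \eqref{lip}.

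For the last claim we work intrinsically on $(\G/\fH^\circ,g_t)$. Choose a $g_t$-orthonormal basis $(E_j)$ of $\fp$ and regard its elements as Killing fields. By \eqref{lip} they are $Q$-bounded. Choose also a $g_t$-orthonormal basis $(\theta_i)$ of $\{\theta_U:U\in\ft\}$, with dual invariant fields $\xi_i$. At the base point, the $E_j$ and the $\xi_i$ together form an orthonormal basis.

By \eqref{dth}, $|d\theta_i|\le C$. The invariance of $\theta_i$ gives $d(\theta_i(E_j))=-d\theta_i(E_j,\cdot)$, and so
$$(\nabla_w\theta_i)(E_j)=-d\theta_i(E_j,w)-\theta_i(\nabla_wE_j)\,.$$
Together with the bound on $d\theta_i$, this bounds by $C\sqrt\Psi$ every component of $\nabla\theta_i$ with an argument in $\fp$. By Koszul's formula, the remaining components are combinations of components of the forms $d\theta_l$. Thus $|\nabla\xi_i|^2\le C\Psi$.

We now write
$$\scal_t=\sum_{j\ne j'}\sec(E_j,E_{j'})+2\sum_i\Ric_t(\xi_i,\xi_i)-\sum_{i\ne i'}\sec(\xi_i,\xi_{i'})$$
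and estimate the three sums.

For Killing fields $E,E'$, the endomorphism $\Rm(E,E')$ is, up to signs, the sum of $\nabla[E,E']$ and $[\nabla E,\nabla E']$. Since $[E_j,E_{j'}]$ is a $Q$-bounded element of $\fs$, the first sum is $O(\Psi)$. The second sum is $O(\Psi)$ by \eqref{boch}. Finally, inner products of invariant fields are constant, so
$$\sec(\xi,\xi')=-\langle\nabla_{\xi'}\xi',\nabla_\xi\xi\rangle+\langle\nabla_\xi\xi',\nabla_{\xi'}\xi\rangle-\langle\nabla_{[\xi,\xi']}\xi',\xi\rangle\,.$$
Hence the third sum is $O(\Psi)$ as well.
\end{proof}

\section{Proofs of Theorem \ref{A} and Proposition \ref{D}}\label{s4}

\subsection{An almost closed $1$-form}

Let $(g^{(n)})$ satisfy \eqref{star}. We pass to subsequences when convenient and mostly omit the index $n$. Set $t_0:=T/2$ and $v_0:=v(t_0)$. In this subsection and the next, we assume that
\begin{equation}\label{coll}
\text{the smallest eigenvalue of $g^{(n)}_{t_0}$ with respect to $Q$ tends to zero.}
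\end{equation}
Let $\K_0$ be the limit isotropy group of the base points of $(\G/\fH,g_{t_0}^{(n)})$. We denote by $\fk_0^{(n)}\supset\fh$ the conjugates of its Lie algebra which satisfy \eqref{lip} at time $t_0$.

\begin{prop}\label{form}
The Lie algebra of $\K_0$ is toral and strictly contains $\fh$. Moreover, there are $\Ad(\fH^\circ)$-invariant covectors $\theta=\theta^{(n)}\in\fm^*$ with $|\theta|_Q\le1$ such that, for every $\e>0$,
$$|\theta|_t\to\infty\quad\text{and}\quad |d\theta|_t/|\theta|_t\to0\qquad\text{uniformly on }[\e,T-\e]\,.$$
\end{prop}

\begin{proof}
As observed above, $g_{t_0}$ is uniformly equivalent to an invariant metric of bounded curvature. By Lemma \ref{proj} a) and Proposition \ref{kill} b), the group $[\K_0^\circ,\K_0^\circ]$ has a fixed point in $\G/\fH$. So its Lie algebra is conjugate to a subalgebra of $[\fh,\fh]$, and the Lie algebra of $\K_0$ is toral.

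By \eqref{coll}, there are $Q$-unit vectors $U+Y\in\ft\oplus\fp$ with $|\theta_{U+Y}|_{t_0}\to\infty$. By \eqref{lip2}, also $|\theta_U|_{t_0}\to\infty$, and in particular $\ft\ne0$. We take $\theta:=\theta_U$. Then $|d\theta|_{t_0}\le C$ by \eqref{dth}. Lemma \ref{comp} a) extends both estimates to $[\e,T-\e]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{D}]
After scaling, we may assume \eqref{star}. By Proposition \ref{length} and Lemma \ref{comp}, we have $\vol(M,g^{(n)})\ge cv_0$. So collapse implies \eqref{coll}. By Proposition \ref{form}, the group $\K:=\K_0^\circ\fH$ has a toral Lie algebra which strictly contains $\fh$. Hence $\K/\fH$ is a torus of positive dimension (cf.\ \cite[Prop 3.2]{Ped}).
\end{proof}

\subsection{The flux at a singular orbit}

Let $v\tau$ be the flux of the single, time-independent form $\theta$ given by Proposition \ref{form}. The following estimate is the core of the proof.

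\begin{prop}\label{end}
There is $C>0$, independent of $\e$, with the following property. For every sufficiently small $\e>0$ and all $n\ge n(\e)$, there is $t_-\in J_\e$ such that
$$(v\tau)(t_-)\le C\e\,v_0\,.$$
\end{prop}

\begin{proof}
By Lemma \ref{comp} a), we can choose $t_-\in J_\e$ with $|L(t_-)|\le C/\e$. Let $\K$ be the limit isotropy group of the singular points $\gamma^{(n)}(0)\in(M,g^{(n)})$, and let $\fk$ be its Lie algebra. We distinguish two cases.

\smallskip
\emph{Case 1: $\fk$ is not toral.} The algebras $\fk_0^{(n)}$ subconverge to a toral subalgebra $\fk_0^{(\infty)}$. It cannot contain $[\fk,\fk]$, since otherwise the semisimple algebra $[\fk,\fk]$ would lie in $\fh$. A compact semisimple Lie algebra has no subalgebra of codimension one. So there are $Y_1,Y_2\in[\fk,\fk]$ which are linearly independent modulo $\fk_0^{(\infty)}$. By \eqref{lip}, for $n$ large,
$$|Y_1\wedge Y_2|_{t_0}\ge c\,.$$

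Set $\fS:=[\K^\circ,\K^\circ]$, and choose $s\in J_\e$ as in Lemma \ref{curv}. For $n$ large, Lemma \ref{proj} a) gives $\diam(\fS\gamma(0))\le\e$. Hence $\fS\gamma(s)$ has diameter at most $4\e$ in $M$. By Lemma \ref{comp} c), it has diameter at most $C\e$ in $(\G/\fH,g_s)$. Applying Proposition \ref{kill} a) to a fixed multiple of $\e^{-2}g_s$, we get $|Y_i|_s\le C\e$. So also $|Y_1\wedge Y_2|_\e\le C\e^2$.

The logarithmic derivative of $|Y_1\wedge Y_2|_t$ is at most $\sqrt2\,|L|$. Therefore
$$\int_\e^{t_0}|L|\,dt\ge\sqrt2\,\log(1/\e)-C\,.$$
On the other hand, multiplying the first equation in \eqref{ode} by $t$ and integrating by parts, we obtain
$$\int_\e^{t_0}t\,|L|^2\,dt\le\log\frac{v_0}{v(\e)}+C\,.$$
By the Cauchy-Schwarz inequality, for $\e$ small,
$$\log\frac{v_0}{v(\e)}\ge\frac{\big(\sqrt2\log(1/\e)-C\big)^2}{\log(t_0/\e)}-C\ge2\log(1/\e)-C\,.$$
Thus $v(t_-)\le C\e^2v_0$. Since $|\tau|\le|L|$, the claim follows in this case.

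\smallskip
\emph{Case 2: $\fk$ is toral.} Let $\rho$ and $\pi_n$ be given by Lemma \ref{proj} b). We may assume that $\rho\le t_0$ and $2\e<\rho$. For $t\in[0,\rho)$, let $\fk(t)$, $\fp(t)$, $\ft(t)$ be the spaces attached to $\pi_n(\gamma(t))$.

The toral algebra $\fk(0)$ contains the isotropy algebra of $\gamma(0)$. So the normal sphere of the singular orbit is a torus, that is, a circle. The isotropy algebra of $\gamma(0)$ is then $\fh\oplus\R X$, for a $Q$-unit vector $X\in\ft(0)$. As $t\to0$, we have $|X|_t\sim\beta t$. The constant $\beta>0$ is determined by the $Q$-length of the normal circle, so it does not depend on $n$.

\smallskip
\emph{Step 1. A family of $1$-forms near the singular orbit.} Let $B(t)\in\fp(t)$ be the vector whose action field gives the velocity of the Lipschitz curve $\pi_n\circ\gamma$. Then $|B|_Q\le C$. Since the curve is fixed by $\fH$, we have $\Ad(\fH)B=B$. So the solution of $a'=Ba$, $a(0)=1$, centralizes $\fH$, and $\Ad(a(t))$ maps $\ft(0)$ onto $\ft(t)$. For $U\in\ft(0)$, set
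$$\vartheta_U(t):=\theta_{\Ad(a(t))U}\,.$$
Its derivative is $Q$-dual to $[B,\Ad(a)U]\in\fp(t)$, a vector of $Q$-norm at most $C|U_\fs|_Q$. Therefore \eqref{lip2} and \eqref{dth} give
\begin{equation}\label{good}
|d\vartheta_U|_t+|\vartheta_U'|_t\le C|\vartheta_U|_t\,.
\end{equation}

Assume now that $Q(U,X)=0$. Since $\Ad(a)X\in\fk(t)$ is orthogonal to $\fp(t)$,
$$\vartheta_U'(X)=Q\big([B,\Ad(a)U],\,X-\Ad(a)X\big)=O(t)\,.$$
Hence $\vartheta_U(t)(X)=O(t^2)$. It follows that, for fixed $n$ and $t\to0$, the covector $\vartheta_U(t)$ converges to the covector $\theta_U$ on the singular orbit, and its component along $X/|X|_t$ is $O(t)$. Moreover, $L$ differs by a bounded term from $1/t$ times the orthogonal projection onto $X$.

Consequently, for any linearly independent family of forms $\vartheta_U$ with $U\perp X$, the corresponding function $\tilde\tau$ is bounded as $t\to0$. So the flux $v\tilde\tau$ tends to zero. By \eqref{fth} and \eqref{good}, we have $(v\tilde\tau)'\le Cv$. With Lemma \ref{comp} b), we conclude that
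\begin{equation}\label{tt}
\tilde\tau(t)\le Ct\qquad\text{on }(0,\rho)\,.
\end{equation}

\smallskip
\emph{Step 2. The volume grows at least linearly.} The trace of the second equation in \eqref{ode} is $v''=v(\scal_t-\Tr\Ric^\top)$. So Lemmas \ref{toral} and \ref{upper} give
$$v''\ge-Cv\Psi\ge-C_1(vf')'-Cv\,.$$
Integrating from $0$ and using Lemma \ref{comp} b), we get $v'\ge v'(0)-C_1vf'-C_2v$. Hence
$$\big(ve^{C_1f+C_2t}\big)'\ge v'(0)\,.$$
Since $f\le C$, this proves that
\begin{equation}\label{lin}
v(t)\ge c\,v'(0)\,t\qquad\text{on }(0,\rho)\,.
\end{equation}

\smallskip
\emph{Step 3. The normal circle does not collapse.} Extend $U_1:=X$ to a $Q$-orthonormal basis $U_1,\dots,U_k$ of $\ft(0)$. Set $\vartheta_i:=\vartheta_{U_i}$ and $\Omega:=\vartheta_2\wedge\dots\wedge\vartheta_k$, with $\Omega:=1$ if $k=1$. Let $v_\fp(t)$ be the volume at $\gamma(t)$ of a $Q$-orthonormal basis of $\fp(t)$. By \eqref{lip}, we have $c\le v_\fp\le C$ on $[0,\rho)$.

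We apply Jacobi's identity for complementary minors on the principal orbits and on the singular orbit. The volume density of the latter is $v'(0)/\beta$, so we find
$$|\vartheta_1\wedge\Omega|_t=\frac{v_\fp(t)}{v(t)}\,,\qquad \lim_{t\to0}|\Omega|_t=\frac{\beta\,v_\fp(0)}{v'(0)}\,.$$
By \eqref{f2}, \eqref{good} and \eqref{tt}, we have $(\log|\Omega|_t)'\ge-C$. Hence $|\Omega|_t\ge c/v'(0)$. Together with \eqref{lin}, this gives
\begin{equation}\label{circle}
\dist_{g_t}\big(\vartheta_1,\operatorname{span}(\vartheta_2,\dots,\vartheta_k)\big)=\frac{|\vartheta_1\wedge\Omega|_t}{|\Omega|_t}\le\frac Ct\,.
\end{equation}

\smallskip
\emph{Step 4. Conclusion.} At time $t_-$, write $\theta=\theta_Y+\sum_is_i\vartheta_i$ with $Y\in\fp(t_-)$. Since $|\theta|_Q\le1$, we have $|Y|_Q\le1$ and $|s_i|\le1$. By \eqref{lip2} and \eqref{circle}, there is $U\in\ft(0)$, orthogonal to $X$, such that
$$|\theta-\vartheta_U(t_-)|_{t_-}\le C/\e\,.$$
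But $|\theta|_{t_-}\to\infty$ as $n\to\infty$. So $U\neq0$ for $n$ large, and the angle between $\theta$ and $\vartheta_U(t_-)$ tends to zero.

Let $\tilde\tau$ be the function associated with $\vartheta_U$. As $|L(t_-)|\le C/\e$, we have $\tau(t_-)=\tilde\tau(t_-)+o(1)$. By \eqref{tt}, this is at most $C\e$ for $n$ large. Since $v\le Cv_0$, the proof is complete.
\end{proof}

\subsection{Main result}

Theorem \ref{A} follows, after scaling and by Myers' theorem, from the next statement.

\begin{theo}\label{main}
Let $\lambda\in(0,1]$. There is $c>0$ such that every invariant metric on $M$ with $\lambda g\le\Ric(g)\le g$ satisfies $T\ge c$ and $\vol(M,g)\ge c$. Moreover, for every $\e>0$ there is $C(\e)$ such that
$$C(\e)^{-1}Q\le g_t\le C(\e)\,Q\quad\text{on $\fm$}\,,\qquad\text{for all }t\in[\e,T-\e]\,.$$
\end{theo}

\begin{proof}
We first claim that $g_{t_0}\ge cQ$. Otherwise there is a sequence satisfying \eqref{coll}, and we let $\theta$ be as in Proposition \ref{form}. Fix a small $\e>0$. Apply Proposition \ref{end} at both singular orbits, noting that reversing time changes the sign of $\tau$. For $n$ large, we get $t_-\in J_\e$ and $t_+\in J_{T-\e}$ with
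$$(v\tau)(t_-)\le C\e v_0\,,\qquad (v\tau)(t_+)\ge-C\e v_0\,.$$
By \eqref{fth} and Proposition \ref{form}, for $n$ large we have $(v\tau)'\le-\lambda v/2$ on $[t_-,t_+]$. Therefore
$$-2C\e v_0\le(v\tau)(t_+)-(v\tau)(t_-)\le-\frac\lambda2\int_{T/4}^{3T/4}v\le-c\lambda v_0\,.$$
The constants do not depend on $\e$, so this is impossible for $\e$ small. This proves the claim.

Proposition \ref{length} and Lemma \ref{comp} now give $\vol(M,g)\ge cv_0\ge c$. Bishop's inequality gives $v_0\le C$, and together with $g_{t_0}\ge cQ$ this implies $g_{t_0}\le CQ$. The last assertion follows from Lemma \ref{comp} a).
\end{proof}

\section{Limits of invariant Einstein metrics}\label{s5}

We use the following results of Cheeger and Colding \cite{CC1,CC2}, which build on \cite{An}. Consider a non-collapsed limit of Einstein $m$-manifolds with bounded Einstein constants, and call a point \emph{regular} if some tangent cone at it is $\R^m$. Then every tangent cone is a metric cone. The regular set is open, dense and connected. It is a smooth Einstein manifold, and on it the convergence is smooth.

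\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{main}, the sequence subconverges without collapse to a space $X$, and $T^{(n)}\to T>0$. The theorem also gives $g_{t_0}\le CQ$. So the proof of Lemma \ref{upper}, with $\fs$ replaced by $\fg$, bounds all action fields uniformly on $M$. Hence the actions subconverge to an isometric $\G$-action on $X$, with $X/\G=[0,T]$.

On compact subintervals of $(0,T)$, the metrics $g_t^{(n)}$ lie in a compact set, $\Tr L$ is bounded, and $L$ is bounded in $L^2$. Then \eqref{ode} bounds $L$ and all its derivatives. This proves a).

For b), let $(\mathcal C,o)$ be a tangent cone at a point of one of the two end orbits, and suppose that $\mathcal C\ne\R^m$. By equivariant convergence \cite[Sec 3]{FY}, there is a closed group $\mathcal G$ of isometries of $\mathcal C$ with $\mathcal C/\mathcal G=[0,\infty)$. Its orbits are the level sets of the distance from $A:=\mathcal Go$. Each orbit other than $A$ separates $\mathcal C$. Since the regular set is invariant, dense and connected, it must contain $\mathcal C\setminus A$.

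Write $\mathcal C=\R^d\times C(\Sigma)$, where $C(\Sigma)$ contains no line and has vertex $*$. The isometries of $\mathcal C$ preserve this splitting and the set $\R^d\times\{*\}$, so $A\subset\R^d\times\{*\}$. All the points of $\R^d\times\{*\}$ are singular, so equality holds. Therefore $\mathcal G$ is transitive on $\R^d\times\Sigma$, and $C(\Sigma)$ is smooth and Ricci-flat away from its vertex. So $\Sigma$ is a compact homogeneous Einstein manifold.

Under the hypothesis of c), every point of $X$ is regular, so the convergence is smooth everywhere. In that case the volumes are eventually constant, because the normalized scalar curvature is locally constant on the moduli space of Einstein metrics \cite[12.52]{Bes}. This proves the last assertion.
\end{proof}

\appendix

\section{Proof of Proposition \ref{kill}}\label{app}

We need the following consequence of \cite[Thm 1.3]{CFG} and of the injectivity radius estimate in \cite{CGT}.

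\begin{theo}\label{cfg}
For every $k$ there are $\rho>0$ and $q\in\mathbb N$ with the following property. If $X^k$ is complete with $|\sec|\le1$, then every $x\in X$ has a connected open neighborhood $V\supset B_\rho(x)$ and a normal covering $\widetilde V\to V$ such that:
\begin{itemize}
\item[i)] the injectivity radius of $\widetilde V$ at the points over $x$ is at least $\rho$;
\item[ii)] the deck group $\Gamma$ has a normal subgroup of index at most $q$ which is nilpotent of step at most $q$.
\end{itemize}
\end{theo}

In particular, $\Gamma$ satisfies the law $w=1$, where $w(a_0,\dots,a_q)$ is the iterated commutator of $a_0^{q!},\dots,a_q^{q!}$. Let $\ell=\ell(k)$ be the length of the word $w$.

\begin{proof}[Proof of Proposition \ref{kill}]
The Lie algebra of $\fS$ is spanned by finitely many copies of $\mathfrak{su}(2)$. So, for a), we may assume that $\fS=\SU(2)$ and $|Y|_Q=1$.

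The field $Y$ is a Jacobi field along geodesics, and $\nabla^2Y$ is bounded by $C|Y|$. So there is a point $y$ within distance $1$ of $x$ with
$$|Y(y)|\ge c\,\big(|Y|+|\nabla Y|\big)(x)\,,\qquad |\nabla Y(y)|\le C\,|Y(y)|\,.$$
We replace $x$ by $y$ and $A$ by $A+2$. The integral curve of $Y$ through $x$ now has constant speed and bounded geodesic curvature. Fix a point $\tilde x\in\widetilde V$ over $x$. By Theorem \ref{cfg} i), there is $\sigma=\sigma(k)\in(0,\rho/2)$ such that the lift of this curve from $\tilde x$ reaches distance at least $\sigma/2$ from $\tilde x$ after arc length $\sigma$. Set $\eta:=\sigma/(10\ell)$.

\smallskip
\emph{Step 1.} We claim that there is $r=r(k,A)>0$ such that $\dist(x,ax)\le\eta$ for all $a$ in the ball $B_r\subset\fS$ centered at the identity. The argument is the one used by Gowers for quasirandom groups \cite{Go}.

The set $E:=\{a:\dist(x,ax)\le\eta/4\}$ is symmetric. By the Bishop-Gromov inequality, a bounded number of its translates cover $\fS$. So it has Haar measure $\mu\ge c(k,A)$. The fourfold convolution of its characteristic function is
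$$\varphi(a)=\sum_\pi d_\pi\Tr\big(\pi(a)E_\pi^4\big)\,.$$
Here $\pi$ runs over the irreducible representations, $d_\pi$ is the dimension of $\pi$, and the Fourier coefficients $E_\pi$ are Hermitian with $\sum_\pi d_\pi\Tr E_\pi^2\le1$.

We have $\varphi(1)\ge\mu^4$. Since $\|E_\pi\|^2\le1/d_\pi$, the terms with $d_\pi>d$ contribute at most $1/d$ in absolute value. The remaining terms are finitely many, and their sum is Lipschitz with a constant depending only on $d$. Choosing $d$ large and then $r$ small, we get $\varphi>0$ on $B_r$. So $B_r\subset E^4$, which proves the claim.

\smallskip
\emph{Step 2.} We may assume that $B_r$ is contractible. Then the orbit map lifts to a map $F:B_r\to\widetilde V$ with $F(1)=\tilde x$. For each $a\in B_r$, choose $\gamma_a\in\Gamma$ such that $F(a)$ is within distance $\eta$ of $\gamma_a\tilde x$.

The radial path from $1$ to $a$ defines an isotopy of $B_{\rho/2}(x)$ inside $V$. It lifts to the preimage of $B_{\rho/2}(x)$ in $\widetilde V$. The time-one map $\tilde a$ of the lift preserves lengths and commutes with $\Gamma$. It satisfies $\tilde aF(b)=F(ab)$ whenever the distances of $a$ and $b$ from the identity add up to less than $r$.

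Therefore, if $F(b)$ is within distance $\zeta<\rho/2$ of $\gamma\tilde x$, then $F(ab)$ is within distance $\zeta$ of $\gamma F(a)$. This has two consequences for elements of $B_{r/\ell}$. First, $F(a^{-1})$ is within distance $\eta$ of $\gamma_a^{-1}\tilde x$. Second, by induction, $F(b_1\cdots b_\ell)$ is within distance $\ell\eta$ of $\gamma_{b_\ell}\cdots\gamma_{b_1}\tilde x$.

The reverse of a law is again a law. We conclude that
$$\dist\big(\tilde x,F(w(a_0,\dots,a_q))\big)\le\ell\eta<\sigma/2\qquad\text{for all }a_i\in B_{r/\ell}\,.$$

\smallskip
\emph{Step 3.} The set of these values of $w$ is connected, invariant under conjugation, and contains the identity. It is not reduced to the identity, because $\mathfrak{su}(2)$ is not nilpotent. Conjugacy classes in $\SU(2)$ are distance spheres around the identity, so this set contains a ball $B_{r'}$ with $r'=r'(k,A)>0$.

Hence the lifted integral curve $s\mapsto F(\exp sY)$ stays at distance less than $\sigma/2$ from $\tilde x$ for $0\le s<r'$. By the choice of $\sigma$, this gives $r'|Y(x)|\le\sigma$, and a) is proved.

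\smallskip
For b), we may assume that $\fS$ is simply connected. Let $\diam(\fS x)\le\e\le1$. Applying a) to the metric multiplied by $\e^{-2}$, we see that the orbit map is $C\e$-Lipschitz. For $\e$ small, the $\rho/2$-neighborhood of $\fS x$ lies in $V$, and the action lifts to its preimage in $\widetilde V$. The lifted orbit of $\tilde x$ has diameter at most $C\e$. By Theorem \ref{cfg} i), for $\e$ small it has a unique center of mass \cite{GK}. This point is fixed by $\fS$, and so is its image in $X$.
\end{proof}

\end{document}
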